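\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
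\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\title[Good Reduction Everywhere: Asymptotics to All Orders]{Quadratic Extensions Admitting Elliptic Curves with\\ Good Reduction Everywhere: Asymptotics to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matschke and Mudigonda deduced from the $abc$-conjecture that $\sim cx/\sqrt{\log x}$ real (or imaginary) quadratic fields of absolute discriminant at most $x$ carry an elliptic curve with rational $j$-invariant and good reduction everywhere. We find the lower order terms, with no unproved hypothesis and no condition on $j$. The count has an alternating asymptotic expansion in $x(\log x)^{-1/2}$, $x(\log x)^{-3/4}$, $x(\log x)^{-7/8},\dots$. Its first four coefficients are nonzero, and they are larger in absolute value for real fields than for imaginary ones. For $j\neq0,1728$ there is an expansion in the same scale over any base number field, where the density obeys a zero--one law. It can be refined to save any power of $\log x$. The proof has three parts:
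\begin{enumerate}
\item a determinant argument showing that the relevant $j$-invariants are sparse;
\item a dihedral criterion that describes the extensions belonging to one $j$-invariant by Frobenius classes;
\item a Selberg--Delange theorem for arbitrary bounded functions of those classes.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

We abbreviate ``good reduction at every finite place'' to GRE. By a theorem of Tate, no elliptic curve over $\Q$ has GRE~\cite{ogg}. Among quadratic fields both possibilities occur. The field $\Q(\sqrt6)$ carries such a curve, with $j=20^3$~\cite{setzer}, while an imaginary quadratic field of class number prime to $6$ carries none~\cite{stroeker}. Criteria in terms of the $j$-invariant were found by Setzer~\cite{setzer} and by Comalada and Nart~\cite{cn}, and Cremona and Lingham~\cite{cl} gave an algorithm for a given field. Our subject is the corresponding counting problem.

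\begin{question}
How many quadratic extensions of a given number field carry an elliptic curve with GRE?
\end{question}

Let $N^+(x)$ and $N^-(x)$ count the real and the imaginary quadratic fields of absolute discriminant at most $x$ that carry an elliptic curve with GRE. Let $R(x)$ and $I(x)$ be the same counts when $j$ is required to be rational. Clemm and Trebat-Leder~\cite{ctl} proved that $R(x),I(x)\gg x/\sqrt{\log x}$. This was sharpened as follows.

\begin{theorem}[{Matschke and Mudigonda~\cite[Theorem A]{mm}}]\label{thm:mm}
The $abc$-conjecture implies that $R(x)\sim c_Rx/\sqrt{\log x}$ and $I(x)\sim c_Ix/\sqrt{\log x}$ with positive constants $c_R$ and $c_I$.
\end{theorem}

They conjectured that the same asymptotics hold for $N^\pm(x)$. They also derived $c_R>c_I$ from a numerical hypothesis on the twists of $y^2=x^3-1728$.

\subsection{Main results}

Our first theorem shows that Theorem~\ref{thm:mm} gives the first term of an infinite expansion. The coefficients are defined in~\eqref{eq:gamma} and~\eqref{eq:ck}.

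\begin{maintheorem}\label{thm:A}
There are constants $c_k^+\geq c_k^-\geq0$ such that, for every $n\geq1$,
\[
N^\pm(x)=\sum_{k=1}^n(-1)^{k-1}\frac{c_k^\pm\,x}{(\log x)^{1-2^{-k}}}+O_n\Big(\frac{x}{(\log x)^{1-2^{-n-1}}}\Big).
\]
The functions $R(x)$ and $I(x)$ have the same expansions as $N^+(x)$ and $N^-(x)$. We have $c_k^->0$ for $k\leq4$ and $c_k^+>c_k^-$ for $k\leq5$.
\end{maintheorem}

Thus the error in the first order asymptotic is eventually negative, of exact order $x/(\log x)^{3/4}$, and the bias towards real fields holds unconditionally. Our constant $c_1^+$ corrects the formula for $c_R$ printed in~\cite{mm}; see the end of Section~\ref{sec:const}.

Now let $F$ be any number field. For a quadratic extension $K/F$ let $\Delta(K)$ be the norm of the relative discriminant. Let $N_F(x)$ count the $K$ with $\Delta(K)\leq x$ that carry an elliptic curve with GRE and $j\neq0,1728$. For $F=\Q$ the two excluded values never occur~\cite{setzer}.

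\begin{maintheorem}\label{thm:B}
Let $F$ be a number field.
\begin{enumerate}[(i)]
\item There are real numbers $a_0,a_1,\dots$ such that, for every $n\geq0$,
\[
N_F(x)=\sum_{k=0}^n\frac{a_k\,x}{(\log x)^{1-2^{-k}}}+O_n\Big(\frac{x}{(\log x)^{1-2^{-n-1}}}\Big).
\]
\item Suppose that some elliptic curve over $F$ with $j\neq0,1728$ acquires GRE over a quadratic extension. Then $N_F(x)$ counts all but $O(x/\sqrt{\log x})$ of the quadratic extensions with $\Delta(K)\leq x$. If there is no such curve, then $a_0=0$ and $a_1>0$.
\item There are entire functions $\mathcal F_l$ with $\mathcal F_l(y)\ll_le^{|y|}$ such that, for every $A\geq1$,
\[
N_F(x)=x\sum_{l=1}^A\frac{\mathcal F_l(\log\log x)}{(\log x)^l}+O_A\Big(\frac{x}{(\log x)^A}\Big).
\]
\end{enumerate}
Parts (i) and (iii) remain true if finitely many completions of $K$ are prescribed. In particular they apply to $N^\pm(x)$.
\end{maintheorem}

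Every term in (i) has larger order than $x/\log x$, and (iii) continues the expansion past that point. For an example of (ii), take $F=\Q(\sqrt{-7})$. It carries no curve with GRE. But the curve with $j=-15^3$ and discriminant $-7^3$ acquires GRE over any quadratic extension ramified at $\sqrt{-7}$. So almost every quadratic extension of $\Q(\sqrt{-7})$ carries a curve with GRE.

The following statement takes the place of the $abc$-conjecture. Fix a finite set $S$ of places of $F$. Call $(K,j)$ \emph{admissible} if $K/F$ is quadratic, $j\in\cO_K\setminus\{0,1728\}$, and
\[
3\mid w(j),\qquad 2\mid w(j-1728)
\]
for every finite place $w$ of $K$ not above $S$. A curve with GRE and $j\neq 0,1728$ gives an admissible pair, since $j=c_4^3/\Delta$ and $j-1728=c_6^2/\Delta$.

\begin{maintheorem}\label{thm:C}
There is $\delta=\delta(F,S)>0$ with the following property. A set of admissible pairs with $\Delta(K)\leq X$, in which no $K$ and no $j$ is repeated, has $O(X^{1-\delta})$ elements.
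\end{maintheorem}

For $F=\Q$ and rational $j$, this concerns integral points on the twists $dy^2=x^3-1728$. There the bound $X^{2/3+o(1)}$ was derived from $abc$ in~\cite{mm}, and Granville~\cite{granville} conjectures the exponent $1/3$. Logarithmic savings for related families of twists are due to Browning and Chan~\cite{bc} and to Barcau and Turcas~\cite{bt}. A proof of Vojta's inequality for points of bounded degree has recently been proposed (see the introduction of~\cite{lzz}); we do not use it. We know of no earlier lower order term in this problem, and of no asymptotic for $F\neq\Q$, even under $abc$.

\subsection{Techniques and an overview of the proofs}

For Theorem~\ref{thm:C}, we start from the classical passage from $2$-torsion to a unit equation. The $2$-torsion defines a sextic algebra over $F$. Its twin under the outer automorphism of $S_6$ (see~\cite{roberts}) has discriminant of size only $\Delta(K)$. It is described by binary cubic forms that range over $X^{1+o(1)}$ possibilities, so it is enough to show that few forms in a short progression occur. For this we use the determinant method of Bombieri and Pila~\cite{bp}, in the approximate form of Heath-Brown~\cite{hb}, with derivatives in the rows as in Laurent's interpolation determinants~\cite{laurent}. The derivatives are taken along the deformation of the forms, and the zero estimate is a Wronskian argument in the style of Thue.

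Theorem~\ref{thm:C} reduces the count to $j\in F$. Here we follow the plan of~\cite{mm}: sort the fields by the squarefree part of $j-1728$, apply the Selberg--Delange method, and use inclusion--exclusion. We carry the last step to every depth. Imposing $k$ independent squarefree parts confines the other ramified primes to a set of density at most $2^{-k}$, and this explains the exponents. Over a general base we replace Setzer's criterion by a symmetry of dihedral extensions, of the kind used by R\'edei and Reichardt~\cite{rr}. This leads to norms of ideals in a given class, which we treat by Frobenian functions as Odoni did~\cite{odoni}. Running the Selberg--Delange method in a Banach algebra gives enough uniformity for Theorem~\ref{thm:B}(iii). The signs in Theorem~\ref{thm:A} come from Rota's theorem on geometric lattices~\cite{rota}.

\subsection{Future work}

We expect $c_k^\pm>0$ for all $k$, but can prove this only under Bunyakovsky's conjecture (Proposition~\ref{prop:buny}). We have not shown that the series over $k$ converge. Our $\delta$ is small, and the error terms in Theorems~\ref{thm:A} and~\ref{thm:B} are ineffective because Siegel's theorem is used. Over a general base the invariants $0$ and $1728$ have extra twists, and we do not treat them.

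\subsection{Organization}

Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:sparse} proves Theorem~\ref{thm:C}. Sections~\ref{sec:crit} and~\ref{sec:sd} give the algebraic and the analytic input to the count. Theorem~\ref{thm:B} is proved in Section~\ref{sec:exp} and Theorem~\ref{thm:A} in Section~\ref{sec:const}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We enlarge $S$ so that it contains the archimedean places and those above $6$, and so that the ring of $S$-integers is principal. Implied constants may depend on $F$ and $S$. We write $\Nm$ for the absolute norm, $\omega$ for the number of prime factors, $D_A$ for the absolute discriminant of an \'etale algebra $A$, and $\|\alpha\|$ for the largest absolute value of a conjugate of $\alpha$. For a quadratic \'etale algebra $L/F$, let $\fr(L)$ be the product of the primes outside $S$ that ramify in $L$. Then $\Delta(L)\asymp\Nm\fr(L)$, and $\fr(L)$ determines $L$ up to $O(1)$ possibilities.

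\subsection{Some analytic facts}

\begin{theorem}[{Lagarias--Odlyzko~\cite[Theorem 1.3]{lo}, Stark~\cite[Theorem 3]{stark}}]\label{thm:cheb}
Let $M/F$ be Galois with group $G$, let $n_M=[M:\Q]$, and let $\pi_C(y)$ count the unramified primes of norm at most $y$ with Frobenius class $C$. For $y\geq2$ and $\log y\geq10n_M\log^2|D_M|$,
\[
\pi_C(y)-\frac{|C|}{|G|}\Li(y)\ll y^{\beta}+y\exp\big(-c\sqrt{(\log y)/n_M}\big),
\]
with absolute constants. The term $y^\beta$ occurs only if $\zeta_M$ has a real zero $\beta\geq1-(4\log|D_M|)^{-1}$. There is at most one such zero, counted with multiplicity, and it is a zero of $L(s,\chi)$ for a character $\chi$ of $G$ with $\chi^2=1$.
\end{theorem}

For a character of $F$ with $\chi^2=1$, define $\fr(\chi)$ through the associated quadratic algebra. By Siegel's theorem over $F$~\cite{fogels}, a real zero $\beta$ of $L(s,\chi)$ satisfies
\begin{equation}\label{eq:siegel}
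1-\beta\gg_\eps\Nm\fr(\chi)^{-\eps}.
\end{equation}
Fix a small $c>0$. Let $\mathcal X$ consist of the unit ideal and the ideals $\fr(\chi)$ for which $L(s,\chi)$ has a real zero exceeding $1-c/\log(3\Nm\fr(\chi))$. Apply the uniqueness in Theorem~\ref{thm:cheb} to biquadratic extensions. It shows that $\mathcal X$ has $O(1)$ members with norm in any interval $[y,y^2]$. Hence
\begin{equation}\label{eq:page}
\sum_{\ff\in\mathcal X}\Nm\ff^{-\eps}<\infty\qquad(\eps>0).
\end{equation}

\subsection{Some Diophantine facts}

Here $k$ is a fixed number field of degree $\ell$.

\begin{lemma}\label{lem:mink}
Let $A/k$ be \'etale of degree $r\leq3$, and let $\fa$ be a fractional ideal of $A$. Let $\nu_\kappa>0$, for $\kappa\in\Hom(A,\CC)$, be invariant under complex conjugation. Then $\fa$ contains $k$-independent elements $\mu_1,\dots,\mu_r$ with
\[
\prod_i\big(\max_\kappa\nu_\kappa|\kappa\mu_i|\big)^\ell\ll|D_A|^{1/2}\,\Nm\fa\prod_\kappa\nu_\kappa.
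\]
\end{lemma}

\begin{proof}
Use Minkowski's second theorem. Among vectors attaining the first $(i-1)\ell+1$ successive minima there are $i$ that are independent over $k$.
\end{proof}

\begin{theorem}[Gy\H ory--Yu~\cite{gy}]\label{thm:gy}
If $\lambda$ and $1-\lambda$ are units away from $2$ in a number field $M$ of bounded degree, then the logarithmic height of $\lambda$ is $O(|D_M|)$.
\end{theorem}

This weak form follows from~\cite[Theorem 1]{gy} and the usual upper bound for the class number times the regulator.

\begin{lemma}[Schwartz--Zippel with multiplicities~\cite{dkss}]\label{lem:sz}
A nonzero $f\in\CC[z_1,\dots,z_n]$ satisfies $\sum_{t\in\Z^n\cap[-U,U]^n}\ord_tf\leq(2U+1)^{n-1}\deg f$.
\end{lemma}

\begin{lemma}\label{lem:ratfn}
Let $n\leq2$ and $1\leq U\leq X$. Let $f\in k(z_1,\dots,z_n)$ have bounded degree and not be a polynomial. Then there are at most $U^{n-1}X^{o(1)}$ points $t\in\Z^n\cap[-U,U]^n$ with $f(t)\in\cO_k$ and $\|f(t)\|\leq X^{O(1)}$, uniformly in $f$.
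\end{lemma}

\begin{proof}
Write $f=f_1/f_2$ in lowest terms, and suppose that $f_2$ involves $z_1$. If $n=2$, then all but $O(1)$ values of $z_2$ leave $f_1,f_2$ coprime and $f_2$ nonconstant. So we may take $n=1$, and we may assume that there are more than $\deg f_1+\deg f_2$ points. The linear equations $f_1(t)=f(t)f_2(t)$ then determine $(f_1,f_2)$ up to a scalar. By Cramer's rule we may take the coefficients in $\cO_k$ and of size $X^{O(1)}$. Each $f_2(t)$ divides the resultant of $f_1$ and $f_2$. Hence the value of the nonconstant polynomial $\Nm_{k/\Q}f_2$ at $t$ divides a fixed nonzero integer of size $X^{O(1)}$. The divisor bound finishes the proof.
\end{proof}

\subsection{Setzer's criterion}

Let $r$ range over the integers such that $2\mid r$ implies $r\equiv0,4\pmod{16}$, and $3\mid r$ implies $r\equiv12\pmod{27}$. Let $d$ be the squarefree part of $r^3-1728$; it is never $\pm1$~\cite[\S2]{ctl}. Put $e=d$ if $d\equiv1\pmod4$ and $e=-d$ otherwise. Let $\cE$ be the set of all resulting $e$.

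\begin{theorem}[{Setzer~\cite{setzer}, as corrected in~\cite[Theorems 2.1 and 2.2]{ctl}}]\label{thm:setzer}
Let $m\neq1$ be squarefree. Then $\Q(\sqrt m)$ carries an elliptic curve with GRE and $j\in\Q$ if and only if some $e\in\cE$ satisfies the following conditions.
\begin{enumerate}[(a)]
\item $e$ divides $m$ and is a norm from $\Q(\sqrt m)$.
\item If $e\equiv5\pmod8$, then $m\equiv1\pmod4$. If $e$ is even, then $m\equiv4-e\pmod{16}$.
\end{enumerate}
\end{theorem}

\section{Sparsity of Admissible Pairs: Proving Theorem~\ref{thm:C}}\label{sec:sparse}

We may assume that $X$ is large and that all our pairs have $X<\Delta(K)\leq2X$.

\subsection{Two cubic algebras}\label{subsec:twin}

For an admissible pair put
\[
B=K[u]/(u^3-ju-16j).
\]
The cubic has discriminant $4j^2(j-1728)$. Its roots $\bu=(u_0,u_1,u_2)$ are nonzero, have sum zero, and satisfy
\begin{equation}\label{eq:j}
j=\mathbf j(\bu):=256\,\frac{(u_0^2+u_0u_1+u_1^2)^3}{(u_0u_1u_2)^2}.
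\end{equation}
On triples of sum zero, $\mathbf j$ is symmetric and homogeneous of degree $0$. The numbers $u_i/j^{1/3}$ are the roots of $v^3-j^{1/3}v-16$, so they are algebraic integers dividing $16$. In a complex embedding, with $h=\frac16\log^+|j|$, we get
\begin{equation}\label{eq:roots}
\max_i|u_i|\ll|j|^{1/3}e^{h},\qquad\min_i|u_i|\ll|j|^{1/3}e^{-2h}.
\end{equation}

The algebra $B/K$ is unramified at each place $w$ not above $S$. Indeed, if $\pi$ is a uniformizer, then $u/\pi^{w(j)/3}$ satisfies a monic integral cubic with trace zero, unit constant term, and discriminant of even valuation. So inertia acts by even permutations. A $3$-cycle would make the roots congruent to each other, hence to $0$, which is impossible.

The set $\Hom_F(B,\overline F)$ consists of two triples, one for each embedding of $K$. A \emph{matching} is a bijection between the triples, viewed as a set of three pairs. Label each triple by $\Z/3$ and write the nine pairs as $(i+i',i-i')$. The six matchings are the three sets on which $i$ is constant and the three on which $i'$ is constant. This division into two classes does not depend on the labels. Matchings from different classes share exactly one pair. Every permutation of $\Z/3$ is affine, so every labelling of the two classes by $i$ and $i'$ arises in this way.

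The Galois action on matchings defines a sextic \'etale algebra $A/F$. It is cubic over the quadratic algebra $F'$ defined by the two classes. Let $\fp\notin S$. If $\fp$ is unramified in $K$, inertia acts trivially. Otherwise it acts by the involution that exchanges the triples along one matching. If this matching is $i'=0$, the involution is $(i,i')\mapsto(i,-i')$, a transposition of two matchings in the same class. So $F'$ is unramified outside $S$, and we may fix it. Moreover $A$ and $K$ have the same discriminant outside $S$.

Put $k=F$ and $n=1$ if $F'$ is split. Put $k=F'$ and $n=2$ otherwise. Let $\ell=[k:\Q]$. Then $A\otimes_Fk=A_1\times A_2$, where $A_1,A_2$ are cubic over $k$ and have coprime discriminants outside $S$. Let $Y_1\geq Y_2$ be the norms of these discriminants. If $n=1$, then $Y_1Y_2\asymp X$. If $n=2$, then $A_2$ is the conjugate of $A_1$ over $F$, and $Y_1=Y_2\asymp X$.

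From now on we write $K$ and $B$ for their base changes to $k$. As $X$ is large, $K$ is still a field, and $|D_K|\asymp Y_1Y_2$. Put
\[
T(j)=\tfrac16\sum_{\kappa\colon K\to\CC}\log^+|\kappa j|.
\]
Apply Theorem~\ref{thm:gy} to $\lambda=-u_0/u_1$ in the splitting field of $B$, whose discriminant is $X^{O(1)}$. It gives $T(j)\leq X^{O(1)}$. For a small fixed $\eta>0$, only $O(X^{1/2})$ algebraic integers of degree at most $2\ell$ have $\|j\|\leq X^{6\eta}$. We discard them, so that
\begin{equation}\label{eq:Trange}
\eta\log X\leq T(j)\leq X^{O(1)}.
\end{equation}

\subsection{Clusters of cubic forms}

A binary cubic form with coefficients $\Phi=(a,b,c,d)$ defines a ring $\cR(\Phi)$ with basis $1,\omega,\theta$ and
\[
\omega\theta=-ad,\qquad\omega^2=-ac+b\omega-a\theta,\qquad\theta^2=-bd+d\omega-c\theta.
\]
It has the same discriminant and splitting field as the form. Every cubic ring with a basis $1,\omega,\theta$ in which $\omega\theta$ is a scalar has this shape. This is the Delone--Faddeev correspondence; see~\cite[\S4]{ggs}. Passing to the basis $1,\omega/y_1,\theta/y_2$ replaces $\Phi$ by
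\[
\Phi^*=(ay_2/y_1^2,\ b/y_1,\ c/y_2,\ dy_1/y_2^2).
\]

\begin{lemma}\label{lem:red}
Let $A_1/k$ be a cubic \'etale algebra whose discriminant has norm $Y$. There are powers of two $1\leq y_1\leq y_2$ with $(y_1y_2)^{2\ell}\asymp Y$, and $\Phi\in\cO_k^4$, with the following properties. The ring $\cR(\Phi)$ has bounded index in $\cO_{A_1}$. In every embedding of $k$, the form $\Phi^*$ is bounded and $|\disc\Phi^*|\asymp1$. For given $y_1,y_2$, the triple $(a,b,c)$ lies in a set of size $O(y_1^{3\ell})$.
\end{lemma}

\begin{proof}
Suppose first that $A_1$ is a field. Lemma~\ref{lem:mink} gives independent integers $1,\omega,\theta$ with $\|\omega\|\leq y_1$, $\|\theta\|\leq y_2$ and $(y_1y_2)^{2\ell}\ll Y$. Their discriminant is $O(y_1^2y_2^2)$ in each embedding and has norm at least $Y$. So it is $\asymp y_1^2y_2^2$ in each embedding, and their $\cO_k$-span has bounded index. After multiplying $\omega$ and $\theta$ by this index, the span is a ring.

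By Cramer's rule, an element $\alpha$ has $\omega$-coordinate $O(\|\alpha\|/y_1)$ and $\theta$-coordinate $O(\|\alpha\|/y_2)$. So we can make $\omega\theta$ a scalar by translating $\omega$ and $\theta$ by elements of $\cO_k$ of sizes $O(y_1)$ and $O(y_2)$. Taking $\alpha=\omega^2$ and $\alpha=\theta^2$ shows that $\Phi^*$ is bounded. Since $A_1$ is a field, $a\neq0$, and so $y_1^2/y_2\gg1$. The count of triples follows.

If $A_1=k\times A'$, apply Lemma~\ref{lem:mink} to $A'$ and subtract the trace. This gives an integral generator $\sqrt\vartheta$ of $A'$ with $\|\vartheta\|\leq y_2^2$ and $y_2^{2\ell}\asymp Y$. Take $y_1=1$ and $\Phi=(0,1,0,-\vartheta)$, and compare discriminants as before.
\end{proof}

Choose such forms $\Phi_1,\Phi_2$ for $A_1,A_2$, conjugate to each other if $n=2$. They determine the primes outside $S$ that ramify in $K$. Losing a constant factor, we may assume that different admissible pairs have different $(\Phi_1,\Phi_2)$. Losing a factor $O(\log^4X)$, we fix the parameters $y_1,y_2$ of $\Phi_1$ and $y_1',y_2'$ of $\Phi_2$. The coefficient $d$ of $\Phi_1$ lies in a ball of radius
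\begin{equation}\label{eq:radius}
\asymp y_2^2/y_1\geq(y_1y_2)^{1/2}\gg X^{1/(8\ell)}.
\end{equation}
For either value of $n$, the pair $(\Phi_1,\Phi_2)$ ranges over $O(X)$ possibilities. This stays true if the ball is doubled.

We deform the forms in $n$ variables $z$. If $n=1$, add $z$ to the last coefficient of $\Phi_1$ and keep $\Phi_2$ constant. If $n=2$, fix $\xi\in\cO_k\setminus F$ with conjugate $\bar\xi$, and add $z_1+\xi z_2$ and $z_1+\bar\xi z_2$ to the two last coefficients. Let $\eps>0$ be small and put $U=X^{\eps^2}$. The \emph{cluster} about one of our pairs is
\[
\{(\Phi_1(t),\Phi_2(t)):t\in\Z^n\cap[-U,U]^n\}.
\]
By choosing a maximal disjoint family of clusters of half this size, we cover all our pairs by $O(X/U^n)$ clusters. So Theorem~\ref{thm:C}, with any $\delta<\eps^2$, follows from the next statement.

\begin{proposition}\label{prop:cluster}
If $\eps$ is small enough, each cluster contains at most $U^{n-1}X^{o(1)}$ of our pairs.
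\end{proposition}

Fix a cluster, and write $(K_t,j_t)$ for its pairs.

\subsection{Vectors attached to a cluster}

Put $Q(z)=\disc\Phi_1(z)\disc\Phi_2(z)$. Let $V$ be the space of complex triples of sum zero, indexed by $\Z/3$. By Fourier expansion, every function on $(\Z/3)^2$ is congruent, modulo functions $f(i)+f'(i')$, to $v_{i+i'}+v'_{i-i'}$ for a unique $(v,v')\in V\oplus V$.

Fix an embedding $\iota\colon k\to\CC$. On the polydisc of radius $R_0=X^{1/(10\ell)}$, the forms $\Phi_1(z)^*$ and $\Phi_2(z)^*$ are bounded and have discriminant $\asymp1$, by~\eqref{eq:radius}. So the three complex points of each ring vary holomorphically there. Label them by $i$ and by $i'$. A vector in $\CC^4$ gives a linear combination of
\[
\omega\otimes\omega',\quad\omega\otimes\theta',\quad\theta\otimes\omega',\quad\theta\otimes\theta'
\]
in $\cR(\Phi_1(z))\otimes\cR(\Phi_2(z))$. This is a function of $(i,i')$, and so gives an element of $V\oplus V$. We obtain an isomorphism $g(z)\colon\CC^4\to V\oplus V$ whose determinant is a constant times $Q(z)$. It factors as
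\[
g(z)=g^*(z)D,\qquad D=\operatorname{diag}(y_1y_1',\,y_1y_2',\,y_2y_1',\,y_2y_2'),
\]
where $g^*$ and its inverse are holomorphic and bounded on the polydisc.

Relabelling the points multiplies $g$ on the left by a constant matrix. This matrix permutes the coordinates in each copy of $V$, and it exchanges the copies exactly when the two relabellings have opposite signs. Thus a Galois automorphism exchanges the copies exactly when it changes the sign of $\sqrt Q$. In particular $K_t=k(\sqrt{Q(t)})$, and the matrices
\[
\Gamma_r=g^{-1}\partial_rg\quad(1\leq r\leq n),\qquad\Theta=\sqrt Q\,g^{-1}\begin{pmatrix}1&0\\0&-1\end{pmatrix}g
\]
are Galois invariant. The same construction applies when the eight coefficients of the forms are indeterminates, and the rings are \'etale where $Q\neq0$. Hence there is an absolute integer $c_0\geq1$ such that, with $Q_0=c_0Q^{c_0}$, the matrices $Q_0\Gamma_r$ and $Q_0\Theta$ have entries of bounded degree in $\cO_k[z]$. As a matrix over $k(z)$, each $\Gamma_r$ is independent of $\iota$.

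Now consider one $t$. Let $\fa=\{\mu\in K_t:\mu^3j_t\in\cO_{K_t}\}$. By admissibility, the ideal $\fa^3j_t$ has bounded norm. Apply Lemma~\ref{lem:mink} with $\nu_\kappa=|\kappa j_t|^{1/3}$. It gives a $k$-basis $\mu_1,\mu_2\in\fa$ of $K_t$ and powers of two $1\leq H_1\leq H_2$ with
\begin{equation}\label{eq:H}
\|\mu_\nu^3j_t\|^{1/3}\leq H_\nu,\qquad(H_1H_2)^2\ll(Y_1Y_2)^{1/\ell}\asymp\det D.
\end{equation}
The element $\mu_\nu u\in B$ is integral and has trace zero over $K_t$. To two matchings from different classes, assign the sum of its values on their common pair. This defines an integral element of $A_1\otimes_kA_2$.

By the trace form, this element lies in $\cR(\Phi_1(t))\otimes\cR(\Phi_2(t))$ after multiplication by a bounded integer and by either one of $\disc\Phi_1(t)$ and $\disc\Phi_2(t)$. These two discriminants generate an ideal of bounded norm. So, after multiplying $\mu_1,\mu_2$ by a fixed integer and adjusting $H_1,H_2$, we have vectors $\bx_{t,\nu}\in\cO_k^4$ such that, for every $\iota$,
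\begin{equation}\label{eq:gx}
g(t)\bx_{t,\nu}=\big(\kappa(\mu_\nu)\bu_t,\ \kappa'(\mu_\nu)\bu_t'\big).
\end{equation}
Here $\kappa,\kappa'$ are the two extensions of $\iota$ to $K_t$, and $\bu_t,\bu_t'$ are the triples of roots for $\kappa j_t,\kappa'j_t$, in some order.

Define
\[
\bx_{t,\nu}(z)=g(z)^{-1}g(t)\bx_{t,\nu}.
\]
It satisfies $\partial_r\bx=-\Gamma_r\bx$. By induction on $|\alpha|$, its derivatives at $t$ are the images under $\iota$ of vectors that do not depend on $\iota$, and
\begin{equation}\label{eq:int}
Q_0(t)^{|\alpha|}\,\partial^\alpha\bx_{t,\nu}(t)\in\cO_k^4.
\end{equation}

\subsection{The determinant}

We divide the pairs in the cluster into classes. Within a class we fix $H_1$, $H_2$, and a power of two $T$ with $T\leq T(j_t)<2T$. For each $\iota$ we also fix the positions of the smallest entries of $\bu_t$ and $\bu_t'$, and we fix $\frac16\log^+|\kappa j_t|$ and $\frac16\log^+|\kappa'j_t|$ to within $\eps T$. By~\eqref{eq:Trange} there are $O_\eps(\log^3X)$ classes, so it suffices to bound one class $\cT$. Let $h_\iota,h_\iota'$ be the values of the last two quantities at one member of $\cT$. They lie in $[0,2T]$, and
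\begin{equation}\label{eq:sumh}
\sum_\iota(h_\iota+h_\iota')\geq T.
\end{equation}
Put
\[
M=\Big\lceil\frac{120\,\ell T}{\log X}\Big\rceil,\qquad L=\lceil M/\eps\rceil,\qquad J=1+\Big\lfloor\frac{\eps T}{\log X}\Big\rfloor,\qquad N=L^n.
\]
Form a matrix with rows indexed by $t\in\cT$, $\nu\in\{1,2\}$ and multi-indices $|\alpha|<J$. Its $4N$ columns are indexed by $\beta\in\{0,\dots,L-1\}^n$ and a coordinate of $k^4$. The entry is that coordinate of
\[
Q_0(t)^{|\alpha|}\,\partial^\alpha\big(z^\beta\bx_{t,\nu}(z)\big)\big|_{z=t}.
\]
It lies in $\cO_k$ by~\eqref{eq:int}.

\begin{lemma}\label{lem:det}
If $\eps$ is small enough and $X$ is large, every $4N\times4N$ minor with at least $2N$ rows of type $\nu=1$ vanishes.
\end{lemma}

\begin{proof}
In this proof the implied constants do not depend on $\eps$. Fix $\iota$. Remove the factors $Q_0(t)^{|\alpha|}$, divide each row by $H_\nu$, and multiply each column by the corresponding entry of $D$. The product of the $H_\nu$ over the rows is at most $(H_1H_2)^{2N}$. By~\eqref{eq:H}, the original minor is therefore at most $\exp O(N+N(J-1)\log X)$ times the new one in absolute value.

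The new minor is built from the functions $g^*(z)^{-1}\mathbf w_{t,\nu}$, where $\mathbf w_{t,\nu}=g(t)\bx_{t,\nu}/H_\nu$. On each copy of $V$, use as coordinates the position of the smallest root and one other position. By~\eqref{eq:roots}, \eqref{eq:H} and~\eqref{eq:gx}, the coordinates $w_1,\dots,w_4$ of $\mathbf w_{t,\nu}$ satisfy $w_c\ll e^{2\eps T}W_c$, where
\[
(W_1,\dots,W_4)=(e^{-2h_\iota},\ e^{h_\iota},\ e^{-2h_\iota'},\ e^{h_\iota'}).
\]
Let $W=\min_cW_c$, so that $1\leq W_c/W\leq e^{6T}$.

Replace $g^*(z)^{-1}$ by its Taylor polynomial at $0$ of total degree less than $M$. On the polydisc of radius $2U$ the error is $\ll(2U/R_0)^M\leq X^{-M/(20\ell)}\leq e^{-6T}$. Put
\[
\Xi=e^{2\eps T}J^{J-1}(2U)^{n(L+M)}.
\]
By Cauchy's estimates, each column is the sum of an error column with entries $O(\Xi W)$ and a linear combination, with bounded coefficients, of the columns
\[
\big(w_c\,(\partial^\alpha z^{\beta'})(t)\big)_{t,\nu,\alpha},\qquad1\leq c\leq4,\quad\beta'\in\{0,\dots,L+M-1\}^n.
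\]
These have entries $O(\Xi W_c)$. Expand the minor by multilinearity into $O(N)^{4N}$ determinants. A nonzero one repeats no column, so it uses each value of $c$ at most $(L+M)^n\leq(1+3\eps)N$ times. It is therefore at most
\[
O(N\Xi)^{4N}\,W^{4N}\prod_c(W_c/W)^{(1+3\eps)N}\leq O(N\Xi)^{4N}\exp\big(-N(h_\iota+h_\iota')+72\eps NT\big).
\]
By~\eqref{eq:Trange} we have $\log J\ll\log X$ and $\log N\ll L\log U\ll\eps T$. Also $(J-1)\log X\leq\eps T$. So the original minor has absolute value at most $\exp(-N(h_\iota+h_\iota')+O(\eps NT))$ under $\iota$. By~\eqref{eq:sumh}, its norm has absolute value less than $1$ when $\eps$ is small. It is an algebraic integer, so it is zero.
\end{proof}

We now fix $\eps$ and one embedding $\iota$.

\begin{lemma}\label{lem:rel}
There is a nonzero row vector $P\in k[z]^4$ of degree $O(L)$ with the following property. Write $Pg^{-1}=(p,p')$, where $p(z)$ and $p'(z)$ are linear forms on $V$. Then for every $t\in\cT$, the functions $p(z)\bu_t$ and $p'(z)\bu_t'$ vanish to order at least $J$ at $t$.
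\end{lemma}

\begin{proof}
By~\eqref{eq:gx},
\[
P(z)\bx_{t,\nu}(z)=\kappa(\mu_\nu)\,p(z)\bu_t+\kappa'(\mu_\nu)\,p'(z)\bu_t'.
\]
Suppose that the rows with $\nu=1$ have rank at least $2N$. By Lemma~\ref{lem:det}, the whole matrix then has rank less than $4N$. A kernel vector gives $P$ for which the displayed function vanishes to order at least $J$ at $t$, for both $\nu$. The claim follows because $\mu_1,\mu_2$ is a basis.

Otherwise the rows with $\nu=1$ have a kernel of dimension greater than $2N$. A $k(z)$-subspace of $k(z)^4$ of dimension at most $2$ injects into two of the coordinates. So its polynomial vectors with partial degrees less than $L$ form a $k$-space of dimension at most $2N$. Hence the kernel contains vectors $P_1,P_2,P_3$ that are independent over $k(z)$.

The system $(\sum b_iP_i)\Theta=\sum b_i'P_i$ has four equations in six unknowns, so it has a nonzero polynomial solution of degree $O(L)$. Then $P=\sum b_iP_i$ is nonzero. Both $P\bx_{t,1}$ and $P\Theta\bx_{t,1}$ vanish to order at least $J$ at $t$. Since $P\Theta g^{-1}=\sqrt Q\,(p,-p')$ and $Q(t)\neq0$, the claim follows again.
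\end{proof}

\subsection{The zero estimate}

\begin{proof}[Proof of Proposition~\ref{prop:cluster}]
As $Q(0)$ is not a square in $k$, some automorphism over $k(z)$ exchanges the copies of $V$. So $p$ and $p'$ are both nonzero. Write $p(z)v=p_0(z)v_0+p_1(z)v_1$.

Multiply $P$ by a fixed power of $Q$. Then $p_0,p_1$ and their first derivatives are polynomials of degree $O(L)$ in $z$ and the entries of $g$, with coefficients in $k$. If $f\neq0$ is any function of this kind, its conjugates over $k(z)$ are holomorphic on the polydisc, and their product is a polynomial of degree $O(L)$. By Lemma~\ref{lem:sz},
\begin{equation}\label{eq:ord}
\sum_{t\in\cT}\ord_tf\ll LU^{n-1}.
\end{equation}
Any complex number equals $\kappa j_t$ for $O(1)$ values of $t$, because the $j_t$ are distinct.

\emph{Suppose that $J\geq2$.} Then $L\ll J-1$. By Lemma~\ref{lem:rel}, each Wronskian $p_0\partial_rp_1-p_1\partial_rp_0$ vanishes to order at least $J-1$ on $\cT$. If one of them is nonzero, then $|\cT|\ll U^{n-1}$ by~\eqref{eq:ord}. Otherwise $p=fp^\circ$ with $f\in\{p_0,p_1\}$ and a constant form $p^\circ\neq0$. For all but $O(U^{n-1})$ of the $t$ we have $\ord_tf<J$, and then $p^\circ\bu_t=0$. This determines $\bu_t$ up to a scalar, and so determines $\kappa j_t$ by~\eqref{eq:j}. Again $|\cT|\ll U^{n-1}$.

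\emph{Suppose that $J=1$.} Then $L\ll1$ and $\|j_t\|\leq X^{O(1)}$. The vector $\mathbf v=(p_1,-p_0,p_0-p_1)$ spans the kernel of $p$. Define $\mathbf v'$ from $p'$ in the same way. Discard the $O(U^{n-1})$ points where $\mathbf v$ or $\mathbf v'$ vanishes. We may assume that some points remain. At these, $\mathbf v(t)$ is proportional to $\bu_t$, and $\mathbf v'(t)$ to $\bu_t'$. So $\cJ=\mathbf j(\mathbf v)$ and $\cJ'=\mathbf j(\mathbf v')$ take the values $\kappa j_t$ and $\kappa'j_t$.

An automorphism over $k(z)$ either fixes $\cJ$ and $\cJ'$ or exchanges them. Thus $\cJ+\cJ'$ and $\cJ\cJ'$ are rational functions of bounded degree, with values in $\cO_k$ of size $X^{O(1)}$ at our points. By Lemma~\ref{lem:ratfn} we are done unless both are polynomials.

In that case $\cJ$ is integral over $\CC[z]$. The function $\lambda=-v_0/v_1$ satisfies
\[
256(\lambda^2-\lambda+1)^3=\cJ\lambda^2(1-\lambda)^2.
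\]
So $\lambda$ omits $0$, $1$ and $\infty$ on the normalization of $\CC^n$ in the splitting field of the two forms. This normalization is a product of $n$ affine curves. Each is the Galois closure of a cover $ax^3+bx^2+cx+d+s=0$ of the $s$-line. The cover has degree $2$ or $3$ and is totally ramified at infinity, so its Galois closure has at most two points at infinity. A nonconstant rational function on such a curve omits at most two values. Hence $\lambda$ and $\cJ$ are constant, and only $O(1)$ points remain.
\end{proof}

This completes the proof of Theorem~\ref{thm:C}.

\section{Identifying the Extensions with Invariant in the Base Field}\label{sec:crit}

From now on, ideals of $F$ are squarefree, integral and prime to $S$. They form an $\mathbb F_2$-vector space under multiplication modulo squares.

Let $j\in F\setminus\{0,1728\}$ be the invariant of a curve with GRE over some quadratic extension. Ramification indices are at most $2$, so $3\mid v(j)$ for every finite place $v$ of $F$. Let $\fd_j$ be the product of the primes outside $S$ at which $j-1728$ has odd valuation. Following~\cite{ctl,mm}, we call these ideals \emph{good}.

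\begin{corollary}\label{cor:sparse}
There are $O(X^{1-\delta})$ good ideals of norm at most $X$. There are $O(X^{1-\delta})$ quadratic extensions with $\Delta(K)\leq X$ that carry a curve with GRE and $j\notin F$.
\end{corollary}

\begin{proof}
For each good $\fd\neq1$ choose one $j$, and apply Theorem~\ref{thm:C} to the pairs $(F(\sqrt{j-1728}),j)$. For the second claim choose one $j$ for each $K$, and note that $K=F(j)$.
\end{proof}

The \emph{type} of $K$ is the collection of algebras $K\otimes F_v$ for $v\in S$. There are finitely many types, and we fix one. No nontrivial unramified abelian extension of $F$ splits at all places of $S$. So $K$ is now determined by $\fr(K)$, and $\Delta(K)=b\,\Nm\fr(K)$ with a constant $b$. Let $\cA_\fd$ be the set of the ideals $\fr(K)$ for which $K$ carries a curve with GRE, $j\in F\setminus\{0,1728\}$ and $\fd_j=\fd$. We ignore the case $\fr(K)=1$, which affects our counts by at most one.

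For $L=F$ or a quadratic \'etale algebra $L/F$, define the finite group
\[
C_L=\mathbb A_L^\times\Big/L^\times\,\mathbb A_L^{\times2}\prod_{w\nmid S}\cO_w^\times.
\]
Let $\tau$ be a collection of square classes at the places above $S$, and let $\fN$ be a squarefree ideal of $L$ prime to $S$. Some element of $L^\times$ has the local classes $\tau$, and has odd valuation outside $S$ exactly at $\fN$, if and only if $[\tau]=[\fN]$ in $C_L$.

\begin{lemma}\label{lem:crit}
For each good $\fd$ there is a finite list of pairs $(L,c)$, with $L/F$ quadratic \'etale, $\fr(L)=\fd$ and $c\in C_L$, such that the following holds. The members of $\cA_\fd$ are the squarefree ideals $\fd\,\Nm_{L/F}\fN$, where $(L,c)$ is in the list and $\fN$ is integral, prime to $S$ and of class $c$.

If no elliptic curve over $F$ with $j\neq0,1728$ acquires GRE over a quadratic extension, all the $L$ may be taken to be fields.
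\end{lemma}

\begin{proof}
Let $\fd_j=\fd$, and let $E/F$ have invariant $j$. Outside $S$, the valuation of its discriminant is divisible by $3$, and is odd exactly at $\fd$. The $S$-integers are principal, so after a twist this valuation is divisible by $12$ away from $S$ and $\fd$. The curves over $K$ with invariant $j$ are the quadratic twists $E^\gamma$ with $\gamma\in K^\times$. Since $j$ is integral, $E^\gamma$ has good reduction outside $S$ if and only if
\begin{equation}\label{eq:gammacond}
\fd\mid\fr(K),\text{ and outside $S$ the element $\gamma$ has odd valuation exactly above $\fd$.}
\end{equation}
Good reduction above $v\in S$ depends only on the isomorphism class of $(K\otimes F_v,\gamma)$.

Over $F$ or $F_v$, the pairs $(K,\gamma)$, with $K$ quadratic \'etale and $\gamma$ taken modulo squares, correspond to Galois actions on a square by symmetries. The algebra $K(\sqrt\gamma)$ belongs to the vertices and $K$ to the diagonals. The edges and the pairs of opposite edges give a second pair $(L,\gamma^*)$. This is an involution on isomorphism classes. It commutes with completion, and $L=F(\sqrt{\Nm_{K/F}\gamma})$ and $K=F(\sqrt{\Nm_{L/F}\gamma^*})$.

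Write $\fr(K)=\fd\fn$. Condition~\eqref{eq:gammacond} says that inertia is generated by a rotation of order $4$ at the primes of $\fd$, by a reflection fixing no vertex at the primes of $\fn$, and is trivial elsewhere outside $S$. Such a reflection fixes two opposite edges and exchanges the other two. So, in terms of the edges, the condition says that $\fr(L)=\fd$, that the primes of $\fn$ split in $L$, and that $\gamma^*$ has odd valuation outside $S$ exactly at $\mathfrak D\fN$. Here $\mathfrak D^2=\fd\cO_L$ and $\Nm_{L/F}\fN=\fn$.

Now list the pairs $(L,[\tau][\mathfrak D])$ for which $(L,\tau)$ gives, at the places of $S$, the chosen type and good reduction for some $j$ with $\fd_j=\fd$. This list has the required property.

If $L$ is split, then $\Nm_{K/F}\gamma$ is a square. By Hilbert's Theorem 90, $\gamma\in F^\times K^{\times2}$, so $E^\gamma$ descends to $F$. This proves the last claim.
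\end{proof}

For a field $L$, let $M_L$ be the class field of $C_L$. It is the largest multiquadratic extension of $L$ unramified outside $S$. For split $L$ put $M_L=M_F$. Let $M_\fq$ be the compositum of the $M_L$ with $\fr(L)\mid\fq$. It is Galois over $F$ and unramified outside $S$ and $\fq$.

\begin{lemma}\label{lem:degree}
We have $\log[M_\fq:F]\ll1+\omega(\fq)$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the Galois group of the maximal extension of $F$ unramified outside $S$ and $\fq$. Let $M^0$ be its largest multiquadratic subextension, with group $\mathcal G/\mathcal H$. This group has rank $O(1+\omega(\fq))$. The field $M_\fq$ is generated over $M^0$ by square roots of elements $\gamma\in L^\times$ with even valuations outside $S$.

The dihedral representation attached to $(L,\gamma)$ maps $\mathcal H$ to the centre. It does so by the invariant character $\psi$ that cuts out $M^0(\sqrt\gamma)$. The transgression of $\psi$ in $H^2(\mathcal G/\mathcal H,\Z/2)$ is the pullback of the dihedral extension class. This is the cup product of the characters of $L$ and of $F(\sqrt{\Nm_{L/F}\gamma})$. The second character is unramified outside $S$, so these products span a space of dimension $O(1+\omega(\fq))$. Every quadratic character of $\mathcal G$ is trivial on $\mathcal H$, so transgression is injective by the inflation--restriction sequence.
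\end{proof}

Let $G=\Gal(M_\fq/F)$. Take a normal subgroup $H$ and a conjugation-invariant character $\psi\colon H\to\{\pm1\}$, extended by zero to $G$. The multiplicative function with $\phi(\fp)=\psi(\Frob_\fp)$, on ideals prime to $\fq$, will be called \emph{elementary}. Its \emph{field} is the fixed field of $H$. Its \emph{mean} is the average of $\psi$ over $G$, which is $0$ or $1/[G:H]$. A product of elementary functions is elementary, and its field is the compositum of theirs.

\begin{lemma}\label{lem:elem}
Let $\fd\mid\fq$ be good. On ideals $\fn$ prime to $\fq$, the indicator of $\fq\fn\in\cA_\fd$ is a linear combination of elementary functions. The field of each lies between $L$ and $LM_F$ for some $L$ in the list of Lemma~\ref{lem:crit}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:crit}, our set is a finite union of sets $\{\Nm_{L/F}\fN:[\fN]=c\}$. The field $LM_F$ depends only on $\fd$. By inclusion--exclusion it is enough to treat one such set.

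Suppose that the primes of $\fn$ split in $L$, and let $\Gamma$ be the subgroup of $C_F$ that they generate. Replacing a prime of $\fN$ above $\fp$ by its conjugate multiplies $[\fN]$ by $[\fp\cO_L]$. So the classes of the ideals of norm $\fn$ fill a coset of the image of $\Gamma$ in $C_L$. The indicator that $c$ lies in this coset is the average of $\psi(c)\psi(\fN)$ over the characters $\psi$ of $C_L$ that are trivial on that image.

By M\"obius inversion, the indicator that the primes of $\fn$ generate a given $\Gamma$ is a linear combination of the indicators that they lie in $\Gamma'$, for subgroups $\Gamma'\subseteq\Gamma$. Each resulting term is a constant times an elementary function. Its group $H$ consists of the elements that fix $L$ and map into $\Gamma'\subseteq\Gal(M_F/F)$.
\end{proof}

\section{A Uniform Selberg--Delange Theorem}\label{sec:sd}

In this section $S$ only needs to contain the archimedean places and those above $2$. Let $\beta_\fq$ be the maximum of $1/2$ and the real zeros of the $L(s,\chi)$ with $\chi^2=1$ and $\fr(\chi)\mid\fq$. For $D\geq1$ put
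\[
\Lambda=\Lambda(\fq,D)=\frac{2^{\omega(\fq)}\log(3D\,\Nm\fq)}{1-\beta_\fq}.
\]

\begin{proposition}\label{prop:sd}
Let $M/F$ be Galois and unramified outside $S$ and $\fq$, with $\log[M:F]\ll1+\omega(\fq)$. Let $\Nm\fq\leq q\ll\Nm\fq$. Let $\fn$ range over the ideals prime to $\fq$ that have no prime factor of norm at most $D$. Suppose that $|\phi(\fn)|\leq1$, and that $\phi(\fn)$ depends only on the multiset of Frobenius classes in $M/F$ of the primes of $\fn$.

Then there are entire functions $f_l$, depending linearly on $\phi$, with $|f_l(y)|\leq\Lambda^{O_l(1)}e^{|y|}$, such that for all $A\geq1$ and $x\geq3$,
\[
\sum_{q\Nm\fn\leq x}\phi(\fn)=\frac xq\bigg(\sum_{l=1}^A\frac{f_l(\log\log x)}{(\log x)^l}+O\Big(\frac{\Lambda^{O_A(1)}}{(\log x)^A}\Big)\bigg).
\]
If $\phi$ is multiplicative with mean $\rho$ on the primes, then
\[
f_1(y)=\frac{e^{\rho y}}{\Gamma(\rho)}\lim_{s\to1^+}(s-1)^\rho\sum_\fn\phi(\fn)\Nm\fn^{-s},
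\]
and the limit is finite and nonzero.
\end{proposition}

\begin{proof}
Let $G=\Gal(M/F)$, and take a variable $z_C$ for each conjugacy class $C$. We work in the Banach algebra of power series in these variables with absolutely summable coefficients. Put
\[
z(\fn)=\prod_{\fp\mid\fn}z_{\Frob_\fp},\qquad\bar z=\sum_C\frac{|C|}{|G|}z_C.
\]
These elements have norm $1$. The rule $z(\fn)\mapsto\phi(\fn)$ defines a linear functional of norm at most $1$. It is an algebra homomorphism when $\phi$ is multiplicative.

Both $[M:\Q]$ and $\log|D_M|$ are at most $\Lambda^{O(1)}$. By Theorem~\ref{thm:cheb}, there is a constant $C_1$ such that
\begin{equation}\label{eq:pnt}
\Big\|\sum_{\Nm\fp\leq y}z(\fp)-\bar z\Li(y)\Big\|\ll y\exp\big(-(\log y)^{1/3}\big)\qquad(\log y\geq\Lambda^{C_1}),
\end{equation}
where $\fp$ runs over the allowed primes. Put $w=1-1/s$, and define $H(s)$ by
\[
Z(s):=\sum_\fn z(\fn)\Nm\fn^{-s}=w^{-\bar z}H(s).
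\]
Up to a series that is bounded for $\Re s\geq3/4$, a logarithm of $H(s)$ is
\[
\sum_\fp z(\fp)\Nm\fp^{-s}-\bar z\int_1^\infty y^{-s}\,\frac{1-1/y}{\log y}\,dy.
\]
Let $1<\Re s\leq2$ and $\tau=\Im s$. Split the sum and the integral at $\log y_0=\Lambda^{C_1}+\log^4(3+|\tau|)$. The initial part is $O(\log\log y_0)$, and its $r$th derivative is $O_r(\log^ry_0)$. The tail and its derivatives are $O_r(1)$, by~\eqref{eq:pnt} and partial summation. So $H$ extends smoothly to $\Re s=1$, the element $H(1)$ is invertible, and
\begin{equation}\label{eq:Hbound}
\|H^{(r)}(s)\|\leq(\Lambda\log(3+|\tau|))^{O_r(1)}.
\end{equation}
Since $\log q\ll\Lambda$, the same bound holds for $q^{1-s}H(s)$. Expand this function in powers of $w$ at $s=1$. We get
\[
q^{1-s}Z(s)=\sum_{i=0}^{A+2}b_iw^{i-\bar z}+E(s),\qquad b_0=H(1),\quad\|b_i\|\leq\Lambda^{O_i(1)}.
\]
Because $\|w^{-\bar z}\|\ll1/|w|$, the function $E$ has $A+1$ continuous derivatives up to the line $\Re s=1$. They satisfy bounds of the shape~\eqref{eq:Hbound}.

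If $x<q^2$, then $\log x\ll\Lambda$, and the asymptotic formula follows from trivial estimates. So let $x\geq q^2$, and put $\theta=(\log x)^{-A}$. By Perron's formula,
\[
\int_0^1\sum_{q\Nm\fn\leq xe^{\theta v}}z(\fn)\,dv=\frac1{2\pi iq}\int_{(2)}q^{1-s}Z(s)\,x^s\,\frac{e^{\theta s}-1}{\theta s^2}\,ds.
\]
By Weber's estimate for the number of ideals, the left side differs from $\sum_{q\Nm\fn\leq x}z(\fn)$ by $O_A(\theta x/q)$.

For the contribution of $E$, move to $\Re s=1$ and integrate by parts $A+1$ times against $x^{i\tau}$. The kernel and its derivatives are $\ll|s|^{-1}\min(1,(\theta|s|)^{-1})$. So this contribution has norm at most $\Lambda^{O_A(1)}\theta x/q$.

For the other terms we use Hankel's formula in the usual way~\cite[Ch.~II.5]{tenenbaum}. Uniformly for complex $|\zeta|\leq2$, it gives
\[
\frac1{2\pi i}\int_{(2)}w^{r-\zeta}x^s\frac{ds}s=x\sum_{r<l\leq A+3}p_{r,l}(\zeta)(\log x)^{\zeta-l}+O_A(\theta x)\qquad(0\leq r\leq A+2),
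\]
with entire $p_{r,l}$ and $p_{0,1}=1/\Gamma$. Cauchy's formula on $|\zeta|=2$ lets us replace $\zeta$ by $\bar z$. Averaging over $v$ changes the result by $O_A(\theta x)$. Hence
\[
\sum_{q\Nm\fn\leq x}z(\fn)=\frac xq\bigg(\sum_{l=1}^A\tilde b_l\,(\log x)^{\bar z-l}+O\big(\Lambda^{O_A(1)}\theta\big)\bigg),\qquad\tilde b_l=\sum_{r<l}b_r\,p_{r,l}(\bar z).
\]
Apply the functional $\phi$, and put $f_l(y)=\phi(\tilde b_le^{y\bar z})$. The last assertion follows from $\tilde b_1=H(1)\,p_{0,1}(\bar z)$.
\end{proof}

\section{The Expansions: Proving Theorem~\ref{thm:B}}\label{sec:exp}

We put any places with prescribed completions into $S$, and work with one type at a time. By Corollary~\ref{cor:sparse}, it suffices to count the ideals $\fr\in\bigcup_\fd\cA_\fd$ with $b\,\Nm\fr\leq x$. Call this count $N(x)$.

For a finite nonempty set $\Sigma$ of good ideals, let $N_\Sigma(x)$ be the corresponding count for $\bigcap_{\fd\in\Sigma}\cA_\fd$. Let $\rk\Sigma$ be the dimension of the span of $\Sigma$, and let $\fq_\Sigma$ be the least common multiple of its members.

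\begin{lemma}\label{lem:ie}
For every $n\geq0$,
\[
N(x)=\sum_{\rk\Sigma\leq n}(-1)^{|\Sigma|-1}N_\Sigma(x)+O_n\Big(\sum_{\rk\Sigma=n+1}N_\Sigma(x)\Big).
\]
\end{lemma}

\begin{proof}
Fix $\fr$, and let $\mathcal D=\{\fd:\fr\in\cA_\fd\}$. If $\rk\mathcal D\leq n$, the first sum counts $\fr$ correctly. Otherwise every subset of $\mathcal D$ of rank at most $n$, including the empty one, lies in a subset of rank $n+1$. A set of rank $n+1$ has $O_n(1)$ subsets.
\end{proof}

The next lemma is a crude $k$-fold version of~\cite[Theorem C]{mm}.

\begin{lemma}\label{lem:lcm}
For every $k$ there is $\eps>0$ such that $\sum_{\rk\Sigma=k}\Nm\fq_\Sigma^{-1+\eps}$ converges.
\end{lemma}

\begin{proof}
Let $k\geq1$. A given $\fq$ equals $\fq_\Sigma$ for $O_k(2^{k\omega(\fq)})=\Nm\fq^{o(1)}$ sets $\Sigma$. Also, $\fq_\Sigma$ is the least common multiple of a basis contained in $\Sigma$. So it has a good divisor of norm at least $\Nm\fq_\Sigma^{1/k}$. By Corollary~\ref{cor:sparse}, the number of such ideals with norm in $(y,2y]$ is
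\[
\ll\sum_{\substack{\fd\text{ good}\\\Nm\fd\geq y^{1/k}}}\frac y{\Nm\fd}\ll y^{1-\delta/k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(i)]
Let $\rk\Sigma=k$ and $\fq=\fq_\Sigma$. By Lemma~\ref{lem:elem}, the indicator of $\fq\fn\in\bigcap_{\fd\in\Sigma}\cA_\fd$ is a linear combination of elementary functions. Their fields are multiquadratic, of degree between $2^k$ and $2^{k+r}$, where $2^r=|C_F|$.

By Lemma~\ref{lem:degree}, we may apply Proposition~\ref{prop:sd} with $M=M_\fq$ and $D=A=1$. Here $\Lambda\ll_\eps\Nm\fq^\eps$ by~\eqref{eq:siegel}. Functions of mean zero contribute nothing to $f_1$. So $f_1(y)$ is a linear combination of the $e^{y/2^i}$ with $k\leq i\leq k+r$. Evaluating at $y=0,\dots,r$ and inverting a Vandermonde matrix shows that the coefficients are $O_{k,\eps}(\Nm\fq^\eps)$. Thus
\[
N_\Sigma(x)=\sum_{i=k}^{k+r}\frac{\gamma_{\Sigma,i}\,x}{(\log x)^{1-2^{-i}}}+O_\eps\Big(\frac{x}{\Nm\fq^{1-\eps}\log x}\Big),\qquad\gamma_{\Sigma,i}\ll_{k,\eps}\Nm\fq^{-1+\eps}.
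\]
Insert this in Lemma~\ref{lem:ie}. All the sums converge absolutely by Lemma~\ref{lem:lcm}. The coefficient of index $i\leq n$ is $\sum_{\rk\Sigma\leq i}(-1)^{|\Sigma|-1}\gamma_{\Sigma,i}$, which does not depend on $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(ii)]
Suppose that $E/F$ acquires GRE over a quadratic extension. At each finite place $v$, inertia acts on a Tate module of $E$ through a group of order at most $2$ and determinant $1$. So it acts through $\{\pm1\}$. Hence some local quadratic twist $E^{\gamma_v}$ has good reduction, and we may take $\gamma_v=1$ for almost all $v$.

Let $\fp\notin S$ have the same class in $C_F$ as the idele $(\gamma_v)$. Then a global twist of $E$ has good reduction away from $\fp$, and at $\fp$ it is a ramified quadratic twist of a curve with good reduction. It acquires GRE over every $K$ ramified at $\fp$. These primes have positive density. By Proposition~\ref{prop:sd}, only $o(x)$ extensions are unramified at all of them.

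The ideals $\fr(K)$ of one type fill a class of $C_F$. So Proposition~\ref{prop:sd} also shows that the number of all quadratic extensions is $cx+O(x/\log x)$ for some $c>0$. Therefore $a_0=c$, and part (i) gives the stated bound for the exceptions.

Now suppose that there is no such $E$. Then every $L$ in Lemma~\ref{lem:crit} is a field, all the means are at most $1/2$, and $a_0=0$. Infinitely many quadratic fields carry a curve with GRE and $j=16^3$~\cite[Theorem 1.4]{ctl}. By base change, some list contains a pair $(L,c)$, for some type and some $\fd$.

In each class of $C_L$ fix a prime of $L$ that is split over $F$ and not above $S$. By Proposition~\ref{prop:sd}, there are $\gg x/\sqrt{\log x}$ ideals of norm at most $x$ whose primes split in $L$ and do not lie below these. Lift each to $L$, and multiply by the fixed prime that moves the lift into the class $c$. Lemma~\ref{lem:crit} then gives $N_F(x)\gg x/\sqrt{\log x}$. So $a_1>0$.
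\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(iii)]
Order the good ideals by norm, breaking ties arbitrarily. Assign each $\fr$ to the first $\fd$ with $\fr\in\cA_\fd$. Put $D=\Nm\fd$ and write $\fr=\fq\fn$, where $\fq$ collects the primes of norm at most $D$. Then $\fd\mid\fq$, and every earlier good ideal that divides $\fr$ also divides $\fq$.

Fix $\fd$ and $\fq$. By Lemma~\ref{lem:elem}, the indicator that $\fq\fn$ is assigned to $\fd$ satisfies the hypotheses of Proposition~\ref{prop:sd}, with $M=M_\fq$. That proposition holds for all $x\geq3$. So we may sum its main terms and its errors over all $(\fd,\fq)$, provided that
\begin{equation}\label{eq:conv}
\sum_\fd\sum_\fq\frac{\Lambda(\fq,\Nm\fd)^C}{\Nm\fq}<\infty\qquad\text{for every }C.
\end{equation}

By~\eqref{eq:siegel} and the definition of $\mathcal X$,
\[
(1-\beta_\fq)^{-C}\ll\log^C(3\Nm\fq)\sum_{\ff\in\mathcal X,\ \ff\mid\fq}\Nm\ff^\eps.
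\]
Let $\mathfrak e$ be the least common multiple of $\fd$ and $\ff$. Write $\fq=\mathfrak e\fq'$, and use $\log\Nm\fq'\leq\log(3D)\,(\Nm\fq')^{1/\log3D}$. Mertens' estimate for the primes of norm at most $D$ then gives
\[
\sum_{\fq:\ \mathfrak e\mid\fq}\frac{\big(2^{\omega(\fq)}\log(3D\,\Nm\fq)\big)^{2C}}{\Nm\fq}\ll\Nm\mathfrak e^{-1+\eps}(\log3D)^{O_C(1)}.
\]
Finally, $\Nm\ff^\eps\,\Nm\mathfrak e^{-1+\eps}\leq\Nm\ff^{-\eps}\,\Nm\fd^{-1+3\eps}$. For $3\eps<\delta$, the convergence of~\eqref{eq:conv} follows from~\eqref{eq:page} and Corollary~\ref{cor:sparse}.
\end{proof}

\section{The Constants over \texorpdfstring{$\Q$}{Q}: Proving Theorem~\ref{thm:A}}\label{sec:const}

By Corollary~\ref{cor:sparse}, $N^+(x)-R(x)$ and $N^-(x)-I(x)$ are $O(x^{1-\delta})$. So we may count by Theorem~\ref{thm:setzer}. Theorem~\ref{thm:C}, applied to the pairs $(\Q(\sqrt{r^3-1728}),r^3)$, shows that $\cE$ has $O(X^{1-\delta})$ members of absolute value at most $X$.

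\subsection{A formula for the coefficients}

Let $\Sigma\subset\cE$ be finite and nonempty. Let $k\geq1$ be its rank in $\Q^\times/\Q^{\times2}$, and let $q$ be the product of the odd primes that divide its members. Let $N_\Sigma^\pm(x)$ count the fields of the given signature and absolute discriminant at most $x$ for which every $e\in\Sigma$ satisfies the conditions of Theorem~\ref{thm:setzer}. Lemmas~\ref{lem:ie} and~\ref{lem:lcm} hold in this setting, with the same proofs.

Write $m=2^aqn$ with $a\in\{0,1\}$ and $n$ prime to $2q$, of either sign. By the Hasse norm theorem, the conditions on $m$ fall into three groups.
\begin{enumerate}
\item For all $e\in\Sigma$, condition (b) holds and the Hilbert symbol $(e,m)_p$ is $1$ for $p\mid2q$. This says that $(a,n\bmod8q)$ lies in a certain set $\mathcal C\subseteq\{0,1\}\times(\Z/8q)^\times$, which is stable under multiplication by squares.
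\item Every prime factor of $n$ lies in the common kernel $H\subset(\Z/8q)^\times$ of the quadratic characters of the $e\in\Sigma$. This subgroup has index $2^k$.
\item If some $e\in\Sigma$ is negative, then $n>0$.
\end{enumerate}
Hilbert reciprocity shows that $c\in H$ whenever $(a,c)\in\mathcal C$. If all the $e$ are positive, then also $-1\in H$. The absolute discriminant is $b(a,c)\,q|n|$, with $b(a,c)\in\{1,4,8\}$.

For each value of $(a,b)$, expand the first condition in quadratic characters of $(\Z/8q)^\times$. Apply Proposition~\ref{prop:sd} with $S=\{2,\infty\}$ and $D=A=1$. A character that is nontrivial on $H$ gives mean zero, and the others give mean $2^{-k}$. Hence
\begin{equation}\label{eq:NSigma}
N_\Sigma^+(x)=\frac{\gamma_\Sigma\,x}{(\log x)^{1-2^{-k}}}+O_\eps\Big(\frac x{q^{1-\eps}\log x}\Big),
\end{equation}
where
\begin{equation}\label{eq:gamma}
\gamma_\Sigma=\frac1{q\,|H|\,\Gamma(2^{-k})}\bigg(\sum_{(a,c)\in\mathcal C}\frac1{b(a,c)}\bigg)\lim_{s\to1^+}(s-1)^{2^{-k}}\prod_{p\bmod8q\,\in H}(1+p^{-s}).
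\end{equation}
We have $\gamma_\Sigma\ll_\eps q^{-1+\eps}$, and $\gamma_\Sigma>0$ exactly when $\mathcal C$ is nonempty. If all members of $\Sigma$ are positive, then $N_\Sigma^-(x)$ also satisfies~\eqref{eq:NSigma}. Otherwise $N_\Sigma^-(x)=0$. Lemmas~\ref{lem:ie} and~\ref{lem:lcm} now give the expansions in Theorem~\ref{thm:A}, with the absolutely convergent series
\begin{equation}\label{eq:ck}
c_k^+=\sum_{\substack{\Sigma\subset\cE\\\rk\Sigma=k}}(-1)^{|\Sigma|-k}\gamma_\Sigma,\qquad c_k^-=\sum_{\substack{\Sigma\subset\cE\cap\Z_{>0}\\\rk\Sigma=k}}(-1)^{|\Sigma|-k}\gamma_\Sigma.
\end{equation}

\subsection{Signs and nonvanishing}

Let $W$ be an $\mathbb F_2$-space of dimension $k$, and let $\mathcal D$ be a set of nonzero vectors that spans it. Then
\begin{equation}\label{eq:rota}
\sum_{\substack{\Sigma\subseteq\mathcal D\\\Sigma\text{ spans }W}}(-1)^{|\Sigma|-k}\geq1.
\end{equation}
Indeed, the sum is $(-1)^k$ times the M\"obius number of the geometric lattice of subspaces spanned by subsets of $\mathcal D$. It is positive by Rota's sign theorem~\cite[\S7]{rota}.

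Let $c_W$ be the part of $c_k^+$ that comes from the sets $\Sigma$ spanning a given $W\subset\Q^\times/\Q^{\times2}$. For each real quadratic field, let $\mathcal D$ be the set of $e\in\cE\cap W$ that satisfy Theorem~\ref{thm:setzer}. If $\mathcal D$ does not span $W$, the sum in~\eqref{eq:rota} is empty. Summing over the fields gives
\[
\sum_{\Sigma\text{ spans }W}(-1)^{|\Sigma|-k}N_\Sigma^+(x)\geq N_{\Sigma_0}^+(x)
\]
for each $\Sigma_0\subset\cE$ that spans $W$. By~\eqref{eq:NSigma},
\begin{equation}\label{eq:cW}
c_W\geq\gamma_{\Sigma_0}\geq0.
\end{equation}
Now $c_k^+$ is the sum of the $c_W$ over all $W$ of dimension $k$, and $c_k^-$ is the sum over those $W$ that consist of positive classes. So $c_k^+\geq c_k^-\geq0$.

For the strict inequalities we use five members of $\cE$.
\[
\begin{array}{c|ccccc}
r&16&11&112&-37&-5280\\\hline
r^3-1728&37\cdot8^2&-397&877\cdot40^2&-1069\cdot7^2&-67\cdot46872^2\\
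e&37&397&877&1069&-67
\end{array}
\]
Each $e$ is $5$ modulo $8$, and each $|e|$ is prime. Each is a square modulo the other four. This follows from quadratic reciprocity, the congruence $877\equiv1\pmod{12}$, and
\begin{align*}
(397,877,1069)&\equiv(8^2,10^2,12^2)\pmod{37},\\
(37,397,877,1069)&\equiv(29^2,14^2,26^2,8^2)\pmod{67},\\
(877,1069)&\equiv(185^2,146^2)\pmod{397},\\
1069&\equiv3\cdot8^2\pmod{877}.
\end{align*}
Let $\Sigma$ be a nonempty subset of these five numbers. Its rank is $|\Sigma|$. The conditions at $2$ hold when $m\equiv1\pmod4$. At a prime $p\mid q$, one member of $\Sigma$ is divisible by $p$ and the others are squares in $\Q_p$. So half of the nonzero classes of $n$ modulo $p$ are allowed. Thus $\mathcal C$ is nonempty and $\gamma_\Sigma>0$.

By~\eqref{eq:cW}, the subsets that omit $-67$ give $c_k^->0$ for $k\leq4$. The subsets that contain $-67$ give $c_k^+>c_k^-$ for $k\leq5$. This completes the proof of Theorem~\ref{thm:A}.\qed

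\begin{proposition}\label{prop:buny}
Bunyakovsky's conjecture for quartic polynomials implies that $c_k^\pm>0$ for all $k$.
\end{proposition}

\begin{proof}
For $s$ prime to $6$, the value $r=12+4s^2$ is allowed, and $r^3-1728=(8s)^2(s^4+9s^2+27)$. So each prime value of $s^4+9s^2+27$ lies in $\cE$, and it is $1$ modulo $12$.

Given finitely many such primes, with product $P$, put $s=P(6t+1)$. The resulting quartic in $t$ has no fixed prime divisor. It is irreducible, because $s^4+9s^2+27$ has a Newton polygon of slope $3/4$ at $3$. A new prime value is $27$ modulo each earlier prime, and so is a square modulo it. By induction and reciprocity we obtain arbitrarily many primes in $\cE$ that are $1$ modulo $4$ and are squares modulo each other. The argument above applies to them.
\end{proof}

\begin{remark}[The leading constant]
For $\Sigma=\{e\}$, formula~\eqref{eq:gamma} becomes
\[
\gamma_{\{e\}}=\frac{\tau_e}{\sqrt\pi\,q\,2^{\omega(q)}}\lim_{s\to1^+}(s-1)^{1/2}\prod_{p\text{ odd},\ (\frac ep)=1}(1+p^{-s}),
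\]
where $\tau_e$ is $3/2$ for $e\equiv1\pmod8$, is $1$ for $e\equiv5\pmod8$, and is $1/16$ for even $e$. We have $c_1^+=\sum_{e\in\cE}\gamma_{\{e\}}$, and $c_1^-$ is the part of this sum with $e>0$.

This differs from the formula for $c_R$ in~\cite{mm} in two ways. First, the sum there runs over $d$ rather than $e$. The values $d=7$ and $d=-7$, from $r=255$ and $r=-15$, both give $e=-7$. They describe the same fields, which must be counted once. Second, negative $d\equiv2\pmod8$ receive weight zero there, whereas $\gamma_{\{e\}}>0$ for every $e\in\cE$. An example is $d=-1358$, from $r=-44$. We therefore do not claim the numerical bounds of~\cite{mm} for $c_1^+$.
\end{remark}

\end{document}
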